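\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hei}{\mathbb{H}_3}
\newcommand{\ep}{\varepsilon}
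\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{Id}
\newcommand{\cco}{\overline{\co}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}

\begin{document}
\title[Strongly Choquet-Deny groups and Lie groups]{The classification of strongly Choquet-Deny groups and invariant renormings for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable group is strongly Choquet-Deny if and only if it is virtually FC. These are therefore exactly the countable groups whose uniformly bounded representations on separable Banach spaces all preserve an equivalent strictly convex norm. Dantas and Doucha had settled the finitely generated case. More generally, we solve this renorming problem, which comes from a question of Mikael de la Salle, for every $\sigma$-compact group that is a Lie group, not necessarily connected, modulo a compact normal subgroup. In particular, an almost connected locally compact group has the renorming property if and only if it has polynomial growth.
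\end{abstract}

\maketitle

\section{Introduction}

This paper treats a renorming problem whose answer is governed by random walks. Every separable Banach space has an equivalent strictly convex norm. A question of Mikael de la Salle asks when such a norm can be chosen invariant under a given group of linear isometries. This is not always possible; see \cite{AFGR19,Do26}.

On the probabilistic side, a group is Choquet-Deny if its adapted random walks have only constant bounded harmonic functions. Abelian groups have this property \cite{ChoDe60}, and a countable group has it exactly when it has no non-trivial ICC quotient \cite{Ja04,FHTV}. For connected Lie groups, the case of spread-out measures goes back to Azencott and Guivarc'h \cite{Az70,Gu73}, and B\'enard and Frisch \cite{BF} recently settled the case of arbitrary measures. A link with strict convexity appears in the work of Jaworski and Neufang \cite{JaNe07}.

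Dantas and Doucha \cite{DD} turned this link into an equivalence. They introduced \emph{strongly} and \emph{positively strongly Choquet-Deny} groups and showed that, among countable groups, the former are those for which de la Salle's question has a positive answer on every separable space. They then proved that a finitely generated group is strongly Choquet-Deny if and only if it is virtually abelian. The classification without finite generation was left open, and it is our first result. Recall that a group is \emph{virtually FC} if the elements with finite conjugacy class form a subgroup of finite index.

\begin{thmx}\label{thm:A}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is strongly Choquet-Deny.
\item $G$ is positively strongly Choquet-Deny.
\item Every uniformly bounded representation of $G$ on a separable Banach space preserves an equivalent strictly convex norm.
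\item $G$ is virtually FC.
\end{enumerate}
\end{thmx}

The centre of a finitely generated FC group has finite index, so this contains the classification in \cite{DD}. Beyond finite generation there are new groups on both sides. The group $\bigoplus_\N S_3$ is strongly Choquet-Deny without being virtually abelian. The group $\bigoplus_\N D_\infty$ is not strongly Choquet-Deny, although all its finitely generated subgroups are.

De la Salle's question also concerns topological groups, and \cite{DD} gives a positive answer for those with a closed cocompact abelian subgroup. We say that a topological group $G$ has \emph{property} (E) if, for every continuous action of $G$ on a Banach space by linear isometries, each vector is an extreme point of the closed convex hull of its orbit. For $\sigma$-compact groups, (E) is equivalent to statement (3) for continuous representations (Corollary~\ref{cor:renorm}).

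Let $G$ be a Lie group, with any number of components, and let $\fg$ be its Lie algebra. A set $T\subseteq G$ is \emph{$\Ad$-bounded} if $\Ad(T)$ is relatively compact in $\mathrm{GL}(\fg)$. Put
\[
B(G):=\{g\in G\colon \{tgt^{-1}\colon t\in T\}\text{ is relatively compact for all $\Ad$-bounded }T\}.
\]
This is an open normal subgroup. We call $G$ \emph{virtually $\Ad$-FC} if every $\Ad$-bounded set meets only finitely many cosets of $B(G)$. Connected groups always have this property, and for discrete groups it means virtually FC. An \emph{open subquotient} of $G$ is the quotient of an open subgroup by one of its closed normal subgroups.

\begin{thmx}\label{thm:B}
Let $G$ be a Lie group, and let $\fc$ be the Lie algebra of the largest compact connected normal subgroup of $G^0$. Then $G$ has property \textup{(E)} if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $g\in G$, all eigenvalues of $\Ad(g)$ on $\fg/\fc$ have modulus one, and
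\item every open subquotient of $G$ is virtually $\Ad$-FC.
\end{enumerate}
Moreover, if $K$ is a compact normal subgroup of a locally compact group $G$ and $G/K$ is a Lie group, then $G$ has \textup{(E)} if and only if $G/K$ does.
\end{thmx}

Theorem~\ref{thm:A} is the case $\fg=0$. For two other classical families the criterion becomes equally simple.

\begin{corollary*}[see Corollary~\ref{cor:classes}]
An almost connected locally compact group has \textup{(E)} if and only if it has polynomial growth. A locally compact group with a compact conjugation-invariant identity neighbourhood has \textup{(E)} if and only if the elements with relatively compact conjugacy class form a subgroup of finite index.
\end{corollary*}

In particular, the real Heisenberg group has (E), whereas its lattice $\Hei(\Z)$ does not. Theorem~\ref{thm:B} also covers all compactly generated groups of polynomial growth, since these are Lie modulo a compact normal subgroup \cite{Lo87}. We do not obtain a classification of all locally compact groups; see Remark~\ref{rem:open}.

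The positive results rest on stopping a random walk. The measures witnessing that a vector is not extreme can be moved to any set to which the walk returns quickly. This combines Kac's bound on return times with Furstenberg's use of hitting measures. In an FC group it makes the measures commute with any prescribed finite set. In a Lie group the walk may instead escape in the adjoint group, and then the vector is fixed by a one-parameter subgroup. That step is a relative of the method of periods \cite{Az70,Gu73} and of the Mautner phenomenon. For the negative results we adapt the function built on $\Hei(\Z)$ in \cite[Example 5.5]{DD}, which reads the first letter of a word. We replace the explicit matrices used there by generic elements, in the spirit of the switching elements of \cite{FHTV} and the simultaneous escape property of \cite{BF}.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:tools} develops the tools that do not depend on Lie theory. Sections~\ref{sec:pos} and~\ref{sec:neg} show that (a) and (b) are sufficient and necessary, respectively. Section~\ref{sec:class} assembles the main theorems and gives examples. For Theorem~\ref{thm:A} alone, one may skip Lemmas~\ref{lem:compact} and~\ref{lem:contract} and Theorems~\ref{thm:suff} and~\ref{thm:neca}.

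\section{Preliminaries and main definitions}\label{sec:prelim}

\subsection{Group actions on Banach spaces}
Banach spaces are real unless stated otherwise. A \emph{$G$-Banach space} is a Banach space with a continuous action of the topological group $G$ by linear isometries. A uniformly bounded representation is isometric for the equivalent norm $\sup_g\|gx\|$, so we consider only $G$-Banach spaces. We use the following from \cite[Theorems 3.1 and 4.1]{DD}. Its second part can serve as the definition of the two Choquet-Deny properties.

\begin{theorem}[Dantas--Doucha]\label{thm:DD}
\leavevmode
\begin{enumerate}
\item A separable $G$-Banach space $X$ has an equivalent invariant strictly convex norm if and only if every $x\in X$ is an extreme point of $\cco(Gx\cup -Gx)$.
\item A countable group $G$ is strongly Choquet-Deny if and only if the condition in \textup{(1)} holds for all separable $G$-Banach spaces. It is positively strongly Choquet-Deny if and only if the same is true with $\cco(Gx)$ in place of $\cco(Gx\cup-Gx)$.
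\end{enumerate}
\end{theorem}

A finitely supported signed measure $\mu$ on $G$ acts by $\mu x:=\sum_s\mu(s)sx$. Products and powers of measures are convolutions.

\begin{definition}
Let $x,w$ be vectors of a $G$-Banach space. A \emph{splitting sequence} for $(x,w)$ is a sequence $\mu_n=\frac12(\nu_n+\nu_n')$, where $\nu_n,\nu'_n$ are finitely supported probability measures on $G$ with $\nu_nx\to x+w$ and $\nu_n'x\to x-w$.
\end{definition}

Thus (E) says that $w=0$ whenever $(x,w)$ has a splitting sequence. For $S\subseteq G$, both vectors $x\pm w$ belong to $\cco(Sx)$ if and only if some splitting sequence is supported in $S$. For this it suffices that some splitting sequence satisfies $\mu_n(S)\to1$.

\begin{lemma}\label{lem:subq}
Property \textup{(E)} passes to open subquotients.
\end{lemma}
\begin{proof}
Quotients are clear. Let $H\leq G$ be open and let $X$ be an $H$-Banach space. Consider the functions $F:G\to X$ with $F(gh)=h^{-1}F(g)$ for $h\in H$ and $\sum_{gH\in G/H}\|F(g)\|<\infty$. They form a $G$-Banach space under left translation, and it contains $X$ as an $H$-invariant subspace.
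\end{proof}

\subsection{Lie groups}
Given a Lie group $G$, fix a Euclidean norm on $\fg$ and let $d$ be the associated left-invariant Riemannian distance. Points in different components are at distance $\infty$. Balls of finite radius are relatively compact. Put
\[
L(s):=\max\{1,\|\Ad(s)\|,\|\Ad(s^{-1})\|\}.
\]
Then $L(st)\leq L(s)L(t)$, and a set is $\Ad$-bounded exactly when $L$ is bounded on it. Conjugation by $s$ and right multiplication by $s$ are $L(s)$-bi-Lipschitz. For discrete groups, $L=1$ and $d$ takes only the values $0$ and $\infty$.

The set $B(G)$ is clearly a subgroup. It is normal because translates of $\Ad$-bounded sets are $\Ad$-bounded. It contains $G^0$ because $t\exp(Y)t^{-1}=\exp(\Ad(t)Y)$. We write $C(G)$ for the largest compact connected normal subgroup of $G^0$; it is normal in $G$.

\begin{lemma}\label{lem:stable}
Conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:B} pass to open subquotients. If $K$ is a compact normal subgroup of a Lie group $G$ and $G/K$ satisfies them, then so does $G$.
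\end{lemma}
\begin{proof}
The image of $C(G)$ in an open subquotient $Q$ lies in $C(Q)$, and open subquotients of $Q$ are open subquotients of $G$. This gives the first statement.

For the second, the identity component of the preimage of $C(G/K)$ lies in $C(G)$, which gives (a). Every open subquotient $Q$ of $G$ has a compact normal subgroup $K'$ such that $Q/K'$ is an open subquotient of $G/K$. The quotient map sends $\Ad$-bounded sets to $\Ad$-bounded sets, and it is proper. Hence the preimage of $B(Q/K')$ lies in $B(Q)$, and (b) follows.
\end{proof}

\section{Stopped random walks and invariant renormings}\label{sec:tools}

In this section $G$ is a topological group and $x,w$ are vectors of a $G$-Banach space $X$. Given $S\subseteq G$, we call a set \emph{$S$-small} if it is a finite union of sets $P$ with $P^{-1}P\subseteq S$.

\begin{lemma}\label{lem:stop}
Let $(\mu_n)$ be a splitting sequence for $(x,w)$ and let $S\subseteq G$. Suppose that for every $\eta>0$ there is an $S$-small set $T$ such that $\liminf_n\mu_n^k(T)\geq1-\eta$ for all $k\geq1$. Then $x\pm w\in\cco(Sx)$.
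\end{lemma}
\begin{proof}
Fix $\eta\in(0,1)$, write $T=P_1\cup\dots\cup P_N$ with $P_i^{-1}P_i\subseteq S$, and fix an integer $m\geq N/\eta$. Let $h_1,h_2,\dots$ be independent with law $\mu_n$. Put $g_k:=h_1\cdots h_k$ and $\tau:=\inf\{k\geq1\colon g_k\in S\}$.

Call $k\in\{1,\dots,m\}$ \emph{final} if $g_k^{-1}g_l\notin S$ whenever $k<l\leq k+m$. Each $k$ is final with probability $\PP(\tau>m)$. At two distinct final times the walk cannot be in the same $P_i$. Taking expectations,
\[
m\,\PP(\tau>m)\leq N+\sum_{k=1}^m\PP(g_k\notin T),
\]
so $\limsup_n\PP(\tau>m)\leq2\eta$.

Now change the law of $h_1$, and only of $h_1$, to $\nu_n$. As $\nu_n\leq2\mu_n$, the probability of $\{\tau>m\}$ at most doubles. We have
\[
g_{\min(\tau,m)}x=h_1x+\sum_{k=1}^{m-1}\mathbf 1_{\{\tau>k\}}\,g_k(h_{k+1}x-x),
\]
and $h_{k+1}$ is independent of $h_1,\dots,h_k$. Therefore
\[
\|\EE\, g_{\min(\tau,m)}x-\nu_nx\|\leq m\|\mu_nx-x\|\longrightarrow0.
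\]
On $\{\tau\leq m\}$ the element $g_{\min(\tau,m)}$ lies in $S$. Hence the distance from $x+w$ to $\cco(Sx)$ is at most $8\eta\|x\|$. Let $\eta\to0$. The same argument with $\nu_n'$ handles $x-w$.
\end{proof}

\begin{corollary}\label{cor:renorm}
\leavevmode
\begin{enumerate}
\item If $H\leq G$ has finite index and $x\pm w\in\cco(Gx)$, then $x\pm w\in\cco(Hx)$.
\item A $\sigma$-compact group $G$ has \textup{(E)} if and only if every separable $G$-Banach space has an equivalent invariant strictly convex norm.
\item For countable groups, \textup{(E)} is equivalent both to the strong and to the positive strong Choquet-Deny property.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) holds because $G$ is $H$-small. Apply it to $G\leq G\times\{\pm\id\}$. It shows that $x$ is extreme in $\cco(Gx\cup-Gx)$ if and only if it is extreme in $\cco(Gx)$. Orbits of $\sigma$-compact groups have separable closed span, so (2) and (3) follow from Theorem~\ref{thm:DD}.
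\end{proof}

The next estimate is of the kind used in proofs of zero-two laws; compare \cite{Fo75}.

\begin{lemma}\label{lem:sqrt}
If $(\mu_n)$ is a splitting sequence for $(x,w)$ and $\mu_nw\to w$, then $w=0$.
\end{lemma}
\begin{proof}
Put $\xi_n:=\frac12(\nu_n-\nu'_n)$, so that $\xi_nx\to w$. Let $r_1,\dots,r_k$ be independent uniform random signs. Each $\mu_n+r_i\xi_n$ is a probability measure, and
\[
\sum_{i=1}^k\mu_n^{i-1}\xi_n\mu_n^{k-i}=\EE\big[(r_1+\dots+r_k)(\mu_n+r_1\xi_n)\cdots(\mu_n+r_k\xi_n)\big].
\]
The left side thus has total variation at most $\EE|r_1+\dots+r_k|\leq\sqrt k$. Applied to $x$, each of its $k$ terms tends to $w$. So $k\|w\|\leq\sqrt k\|x\|$ for every $k$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $K$ be a compact normal subgroup of a locally compact group $G$ without \textup{(E)}. Then there are an irreducible unitary representation $\pi$ of $K$ and an open subgroup $G'\supseteq K$ normalizing $\ker\pi$ such that $G'/\ker\pi$ does not have \textup{(E)}.
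\end{lemma}
\begin{proof}
Let $(\mu_n)$ be a splitting sequence for $(x,w)$ with $w\neq0$. After complexifying $X$, we have the isotypic projections $P_\pi$, $\pi\in\widehat K$. By the Peter--Weyl theorem they separate points and their ranges span a dense subspace. The group $G$ acts on $\widehat K$ so that $sP_\pi s^{-1}=P_{s\pi}$, and the stabilizers are open by orthogonality of characters. Choose $\pi$ with $P_\pi w\neq0$, and let $G'$ be its stabilizer.

The projections indexed by the orbit $G\pi$ all have the same norm. By density, $p(\rho):=\|P_\rho x\|$ therefore vanishes at infinity on $G\pi$. Fix $0<c<\|P_\pi w\|$. The set $\Sigma:=\{\rho\in G\pi\colon p(\rho)\geq c\}$ is finite, and $p\leq c-\gamma$ on $G\pi\setminus\Sigma$ for some $\gamma>0$. Let $H$ be the setwise stabilizer of $\Sigma$. Since $\|P_\rho sx\|=p(s^{-1}\rho)$,
\[
\sum_{\rho\in\Sigma}p(\rho)\leq\sum_s\mu_n(s)\sum_{\rho\in\Sigma}p(s^{-1}\rho)+o(1)\leq\sum_{\rho\in\Sigma}p(\rho)-\gamma\mu_n(G\setminus H)+o(1).
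\]
So $\mu_n(H)\to1$ and $x\pm w\in\cco(Hx)$. If $\pi\notin\Sigma$, then $\|P_\pi y\|\leq c$ for all $y\in\cco(Hx)$, which contradicts $\|P_\pi w\|>c$. Thus $\pi\in\Sigma$, and $H\cap G'$ has finite index in $H$. Corollary~\ref{cor:renorm}(1) gives $x\pm w\in\cco(G'x)$, and hence $P_\pi x\pm P_\pi w\in\cco(G'P_\pi x)$. Finally, $\ker\pi$ acts trivially on $P_\pi X$.
\end{proof}

\section{Groups with property (E)}\label{sec:pos}

We start with the case in which the adjoint representation plays no role. It already shows that discrete virtually FC groups have (E).

\begin{proposition}\label{prop:flat}
Let $G$ be a virtually $\Ad$-FC Lie group. If $(x,w)$ has a splitting sequence with $\max_{s\in\supp\mu_n}\|\Ad(s)-\id\|\to0$, then $w=0$.
\end{proposition}
\begin{proof}
Put $T:=\{s\colon L(s)\leq2\}$. For each $k$ we have $\mu_n^k(T)=1$ for all large $n$. By Lemma~\ref{lem:stop}, $x\pm w\in\cco(Sx)$ whenever $T$ is $S$-small.

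By assumption this applies to $S=B(G)$. Given $\ep>0$, we obtain a signed measure $\xi$ of total variation at most $1$, supported on a finite set $F\subseteq B(G)$, with $\|\xi x-w\|\leq\ep$. Next consider
\[
S:=\{s\in G\colon\|sgx-gsx\|\leq\ep\text{ for all }g\in F\}.
\]
For $t,u\in T$ and $s=t^{-1}u$ we have
\[
d(sg,gs)=d\big((ugu^{-1})u,(tgt^{-1})u\big)\leq2\,d(ugu^{-1},tgt^{-1}).
\]
For $g\in F$ the set $\{tgt^{-1}\colon t\in T\}$ is totally bounded. Also, $\|ax-bx\|\to0$ as $d(a,b)\to0$. Hence $T$ is $S$-small.

We can therefore find finitely supported probability measures $\nu,\nu'$ on $S$ such that $\nu x$ and $\nu'x$ are within $\ep$ of $x+w$ and $x-w$, respectively. With $\mu:=\frac12(\nu+\nu')$,
\[
\|\mu w-w\|\leq\|\mu(w-\xi x)\|+\|\mu\xi x-\xi\mu x\|+\|\xi(\mu x-x)\|+\|\xi x-w\|\leq4\ep.
\]
Letting $\ep\to0$ gives a splitting sequence to which Lemma~\ref{lem:sqrt} applies.
\end{proof}

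\begin{theorem}\label{thm:suff}
A Lie group satisfying \textup{(a)} and \textup{(b)} has property \textup{(E)}.
\end{theorem}
\begin{proof}
We use induction on $\dim G$. By Lemma~\ref{lem:stable}, we may assume that all open subquotients of smaller dimension have (E).

Let $K$ be the identity component of the centre of $C(G)$. It is a torus and is normal in $G$. If $\dim K\geq2$, every character of $K$ has a kernel of positive dimension, and Lemma~\ref{lem:compact} shows that $G$ has (E). So assume $\dim K\leq1$. Then $G$ acts on the centre of $\fc$ by $\pm1$, and it preserves the definite Killing form of $[\fc,\fc]$. Together with (a), this shows that all eigenvalues of every $\Ad(g)$ on $\fg$ have modulus one.

Take a composition series $0=\fg_0\subset\dots\subset\fg_r=\fg$ of the $G$-module $\fg$. Each $\fg_j$ is an ideal. As in \cite{CG74}, $G$ acts boundedly on each factor. Indeed, the complexification of a factor is a sum of irreducible modules. On each of these, the image of $G$ has bounded traces and spans the full matrix algebra by Burnside's theorem, so it is bounded. We choose the Euclidean norm on $\fg$ so that $G$ acts isometrically on each $\fg_j/\fg_{j-1}$.

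Every $\ad Y$ is then skew-symmetric on each factor. Consequently
\[
\fn:=\{Y\in\fg\colon\ad Y\text{ is nilpotent}\}=\{Y\in\fg\colon[Y,\fg_j]\subseteq\fg_{j-1}\text{ for }1\leq j\leq r\}
\]
is an $\Ad(G)$-invariant ideal.

Suppose that $(x,w)$ has a splitting sequence; we must show that $w=0$. Put $D(g):=\|gx-x\|$, and let $\fs:=\{Y\colon\exp(\R Y)x=\{x\}\}$ be the Lie algebra of the stabilizer of $x$. A sequence $(\mu_n)$ of finitely supported probability measures is \emph{$j$-flat} if
\[
\mu_nx\to x\quad\text{and}\quad\max_{s\in\supp\mu_n}\|(\Ad(s)-\id)|_{\fg_j}\|\to0.
\]
Every splitting sequence is $0$-flat.

\claim{1} Let $(\mu_n)$ be $j$-flat and let $E_n\subseteq\supp\mu_n$ satisfy $\inf_n\mu_n(E_n)>0$. Let $\Omega\subseteq\fg_j$ be compact, and let $Y_s\in\Omega$ be given for $s\in\bigcup_nE_n$. Suppose that for all $Y\in\Omega$, $t\in\R$ and $\ep>0$ there are linear contractions $A_n$ of $X$ such that, with $h:=\exp(tY)$,
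\begin{equation}\label{eq:blur}
\|A_n(hx-x)\|\geq D(h)-\ep,\qquad\max_{s\in E_n}\|A_n(hsx-hs\exp(-tY_s)x)\|\to0.
\end{equation}
Then $\Omega\cap\fs\neq\emptyset$.

\smallskip
After passing to a subsequence, the images of $\mu_n|_{E_n}$ under $s\mapsto Y_s$ converge weakly to a non-zero measure $\lambda$ on $\Omega$. Fix $Y\in\supp\lambda$ and $t\in\R$, and let $\ep>0$. Since $\mu_nx\to x$,
\[
D(h)-\ep\leq\sum_s\mu_n(s)\|A_n(hsx-sx)\|+o(1).
\]
By flatness, $s^{-1}hs\to h$ uniformly for $s\in\supp\mu_n$. So each norm on the right is at most $D(s^{-1}hs)=D(h)+o(1)$. For $s\in E_n$, \eqref{eq:blur} shows that it is also at most
\[
D\big(s^{-1}hs\exp(-tY_s)\big)+o(1)=D\big(h\exp(-tY_s)\big)+o(1).
\]
Thus the continuous function $\psi(Z):=\max\{0,D(h)-D(h\exp(-tZ))\}$ satisfies $\int\psi\,d\lambda\leq\ep$. As $\ep$ is arbitrary, $\psi$ vanishes on $\supp\lambda$. In particular $D(\exp(tY))=\psi(Y)=0$. This holds for all $t$, so $Y\in\fs$.

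\claim{2} Let $j<r$ and $\fs\cap\fn\cap\fg_j=0$. If $(x,w)$ has a $j$-flat splitting sequence, then it has a $(j+1)$-flat one.

\smallskip
Put $\rho(s):=\Ad(s)|_{\fg_{j+1}}$ and $R(s):=\|\rho(s^{-1})\|$. We first show that
\begin{equation}\label{eq:tight}
\mu_n\{s\colon R(s)>R_n\}\to0\quad\text{for every $j$-flat $(\mu_n)$ and every }R_n\to\infty.
\end{equation}
Otherwise, along a subsequence, the sets $E_n:=\{s\in\supp\mu_n\colon R(s)>R_n\}$ satisfy $\inf_n\mu_n(E_n)>0$. For $s\in E_n$, choose $V_s\in\fg_{j+1}$ of norm $1/R(s)$ such that $Y_s':=\Ad(s^{-1})V_s$ is a unit vector. The distance from $Y'_s$ to $\fg_j$ is at most $1/R(s)$, and $\ad Y'_s$ has the same spectrum as $\ad V_s$. So every limit point of a sequence $Y'_{s_n}$ with $s_n\in E_n$ lies in the unit sphere $\Omega$ of $\fn\cap\fg_j$. In particular $\Omega\neq\emptyset$, and we can choose $Y_s\in\Omega$ with $\max_{s\in E_n}\|Y_s-Y_s'\|\to0$.

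Let $Y,t,\ep,h$ be as in Claim 1. Take $A_n:=A:=\int\phi(k)k\,dk$, where $\phi$ is a probability density for the left Haar measure. If $\phi$ is supported close enough to $e$, the first part of \eqref{eq:blur} holds. Next,
\[
hs\exp(-tY_s')=\kappa_shs,\qquad\text{where }\kappa_s:=h\exp(-tV_s)h^{-1},
\]
and $\kappa_s\to e$ uniformly for $s\in E_n$. Translation is continuous in $L_1(G)$, so $\|A\kappa-A\|\to0$ as $\kappa\to e$. Since also $\|\exp(-tY_s)x-\exp(-tY'_s)x\|\to0$ uniformly for $s\in E_n$, the second part of \eqref{eq:blur} holds. Claim 1 now contradicts $\fs\cap\fn\cap\fg_j=0$. This proves \eqref{eq:tight}.

Let $(\mu_n)$ be a $j$-flat splitting sequence and let $\eta>0$. We assert that there is $R_0$ such that $T:=\{s\colon R(s)\leq R_0\}$ satisfies $\liminf_n\mu_n^k(T)\geq1-\eta$ for all $k$. If not, then for each $l\in\N$ there is $k_l$ such that $\mu_n^{k_l}\{R>l\}>\eta$ for infinitely many $n$. For fixed $k$ the sequence $(\mu_n^k)_n$ is $j$-flat. Choosing $n_l$ large enough, we get a $j$-flat sequence $(\mu_{n_l}^{k_l})_l$ that violates \eqref{eq:tight}.

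As $|\det\rho|=1$, the set $\rho(T)$ is relatively compact in $\mathrm{GL}(\fg_{j+1})$. So for every $\ep>0$, the set $T$ is $S$-small for $S:=\{s\colon\|\rho(s)-\id\|<\ep\}$. Lemma~\ref{lem:stop} gives $x\pm w\in\cco(Sx)$, and Claim 2 follows.

\medskip
If $\fs\cap\fn=0$, Claim 2 yields an $r$-flat splitting sequence, and $w=0$ by Proposition~\ref{prop:flat}. Otherwise, let $j$ be minimal with $\fm:=\fs\cap\fn\cap\fg_j\neq0$. Claim 2 yields a $j$-flat splitting sequence $(\mu_n)$.

\claim{3} $\fm$ is an ideal of $\fg$, and $[\fm,\fn]=0$.

\smallskip
Let $Y\in\fm$ and $V\in\fg$ satisfy $[Y,V]\neq0$. Let $p\geq1$ be maximal with $Y':=(\ad Y)^pV\neq0$. For $a\in\R$,
\[
\exp(aY')=\lim_{t\to\infty}\exp(tY)\exp(a\,p!\,t^{-p}V)\exp(-tY).
\]
The outer factors fix $x$ and the middle one tends to $e$. Hence $Y'\in\fs$, and so $Y'\in\fm$. If $p\geq2$ or $V\in\fn$, then $Y'\in[\fg_j,\fn]\subseteq\fg_{j-1}$, contrary to the minimality of $j$. So $V\notin\fn$, $p=1$ and $[Y,V]\in\fm$, as claimed.

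\claim{4} The subgroup $G':=\{s\in G\colon\Ad(s)\fm=\fm\}$ satisfies $\mu_n(G')\to1$.

\smallskip
The subalgebra $\fz:=\{Z\in\fn\cap\fg_j\colon[Z,\fn]=0\}$ is abelian and $\Ad(G)$-invariant, and $\fs\cap\fz=\fm$ by Claim 3. Let $\Omega$ be the unit sphere of the orthogonal complement of $\fm$ in $\fz$. If the claim fails, then along a subsequence the sets $E_n:=\supp\mu_n\setminus G'$ satisfy $\inf_n\mu_n(E_n)>0$. For $s\in E_n$, choose $V_s\in\fm$ and $Y_s\in\Omega$ with $\Ad(s^{-1})V_s\in Y_s+\fm$. Since $\fz$ is abelian and $\exp\fm$ fixes $x$, we have
\[
hs\exp(-tY_s)x=h\exp(-tV_s)sx=\exp(-tV_s)hsx\qquad(h\in\exp\fz,\ t\in\R).
\]
Let $A_n$ be the average of the operators $\exp V$ over a ball in $\fm$. The set $E_n$ is finite, so for a large enough ball we have $\|A_n\exp(-tV_s)-A_n\|\leq1/n$ for all $s\in E_n$. Moreover, $A_n$ fixes $x$ and $hx$. So \eqref{eq:blur} holds, and Claim 1 contradicts $\fs\cap\fz=\fm$.

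\medskip
We conclude that $x\pm w\in\cco(G'x)$. The subgroup $G'$ is open by Claim 3. The closure $M$ of $\exp\fm$ is normal in $G'$ and fixes $x$, so it acts trivially on the closed span of $G'x$. The open subquotient $G'/M$ has smaller dimension than $G$, and thus $w=0$.
\end{proof}

\section{Groups without property (E)}\label{sec:neg}

\subsection{Products that remember their first factor}
In this subsection $G$ is a Lie group that is not virtually $\Ad$-FC. We write $B:=B(G)$, and a bar denotes the image in the discrete group $\bar G:=G/B$. The first step of the next proof is a variant of B.~H.~Neumann's covering lemma \cite{Ne54}.

\begin{lemma}\label{lem:generic}
For every finite $F\subseteq G$ and $\ep>0$, there is $s\in G$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L(s)\leq e^\ep$;
\item $d(s^{-1}zs,z)\leq\ep$ for all $z\in F\cap B$;
\item $d(s^{-1}zs,F)>10$ for all $z\in F\setminus B$;
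\item for every $z\in F$, the element $\bar s^{-1}\bar z\bar s$ either equals $\bar z$ or lies outside $\bar F$;
\item $\bar s\notin\bar F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ act on the disjoint union $G\sqcup\bar G\sqcup\bar G$, by conjugation on the first two parts and by left translation on the third. Extend $d$ from the first part by giving all other pairs of distinct points distance $\infty$. Each $t\in G$ acts as an $L(t)$-Lipschitz homeomorphism. Call a point $y$ \emph{escaping} if $t_k\cdot y\to\infty$ for some $\Ad$-bounded sequence $(t_k)$; this means that $t_k\cdot y$ eventually leaves every compact set. The points of $G\setminus B$ in the first part are escaping by definition. The point $\bar e$ in the third part is escaping by assumption.

We show by induction that one $\Ad$-bounded sequence sends any finitely many escaping points $y_1,\dots,y_m$ to infinity. Suppose that $(t_k)$ works for $y_1,\dots,y_{m-1}$ and that $(t_l')$ works for $y_m$. If $(t_k\cdot y_m)$ is not relatively compact, a subsequence of $(t_k)$ works for all the points. Otherwise we may assume that $d(t_k\cdot y_m,t_1\cdot y_m)\leq1$ for all $k$. Put $t''_l:=t'_lt_1^{-1}t_{k_l}$. Whatever the choice of $k_l$, this sequence is $\Ad$-bounded and $t_l''\cdot y_m$ stays at bounded distance from $t'_l\cdot y_m$. So $t''_l\cdot y_m\to\infty$. For $i<m$ and fixed $l$, we have $t'_lt_1^{-1}t_k\cdot y_i\to\infty$ as $k\to\infty$. Hence we can choose the $k_l$ successively so that each sequence $(t''_l\cdot y_i)_l$ is $1$-separated, and so tends to infinity.

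Apply this to $F\setminus B$ in the first part and $\bar e$ in the third. Pass to a subsequence $(t_k)$ such that
\begin{itemize}
\item $\Ad(t_k)$ converges in $\mathrm{GL}(\fg)$;
\item $t_kzt_k^{-1}$ converges for each $z\in F\cap B$;
\item for each $z\in F$, the sequence $\bar t_k\bar z\bar t_k^{-1}$ is constant or tends to infinity.
\end{itemize}
Put $s:=t_j^{-1}t_i$, so that $s^{-1}\cdot y=t_i^{-1}\cdot(t_j\cdot y)$. If $i$ is large, then (i) and (ii) hold for all $j\geq i$. With $i$ fixed, (iii), (iv) and (v) hold for all large $j$.
\end{proof}

\begin{theorem}\label{thm:necb}
A Lie group that is not virtually $\Ad$-FC does not have property \textup{(E)}.
\end{theorem}
\begin{proof}
Put $\ep_m:=2^{-m-3}$. Choose $s_1,s_2,\dots$ recursively, applying Lemma~\ref{lem:generic} at step $m$ to $\ep_m$ and to the set $F_m$ of products of at most $4m$ factors $s_i^{\pm1}$ with $i<m$. The empty product is included.

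An \emph{$n$-string} is a finite string of symbols $s_i^{\pm1}$ in which every index $i<n$ occurs at most twice, and every index $i\geq n$ occurs at most once and with exponent $+1$. We call the letters of index at least $n$ \emph{large} and the others \emph{small}. We use the same notation for a string and its product in $G$. By (i), $L\leq e^{1/4}<2$ on all $n$-strings.

\claim{1} Two $n$-strings with the same image in $\bar G$ have the same set of large letters.

\smallskip
Let $s_m$ be the large letter of highest index occurring in either string. If it occurred in only one of them, we would have $\bar s_m\in\bar F_m$, contrary to (v). So the strings are $as_mb$ and $a's_mb'$. The elements $z:=a^{-1}a'$ and $bb'^{-1}$ lie in $F_m$, and $\bar s_m^{-1}\bar z\bar s_m=\bar b\bar b'^{-1}$. By (iv), $\bar z=\bar b\bar b'^{-1}$, that is, $\bar a\bar b=\bar a'\bar b'$. We delete $s_m$ and conclude by induction.

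\claim{2} If two $n$-strings are at distance at most $4$, then they have the same large letters in the same order. If $s_n$ occurs, then the two strings formed by the small letters to the right of $s_n$ have the same image in $\bar G$.

\smallskip
We delete the large letters in decreasing order of index, and check along the way that the distance stays below $5$. Suppose that the current distance is $\Delta<5$ and that $s_m$ is the highest large letter remaining. Since $G^0\subseteq B$, the two strings have the same image in $\bar G$. By Claim 1 they have the form $as_mb$ and $a's_mb'$. With $z:=a^{-1}a'\in F_m$, we have $\Delta=d(b,s_m^{-1}zs_mb')$, and so
\[
d(bb'^{-1},s_m^{-1}zs_m)\leq2\Delta<10.
\]
By (iii), $z\in B$. Then (ii) gives
\[
d(ab,a'b')=d(b,zb')\leq\Delta+2\ep_m.
\]
Since $4+2\sum_m\ep_m<5$, the deletions can continue. At each step $\bar a=\bar a'$, so by Claim 1 the same remaining large letters precede $s_m$ in both strings. This shows that the orders agree. At the step $m=n$, the equality $\bar a=\bar a'$ also gives $\bar b=\bar b'$. This proves Claim 2.

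\medskip
A \emph{word} is a finite, possibly empty, sequence $v=(v_1,\dots,v_k)$ of distinct positive integers. We put $s_v:=s_{v_1}\cdots s_{v_k}$, and for $j\notin v$ we write $vj$ for the word obtained by appending $j$. Claim 2 with $n=1$ gives
\begin{equation}\label{eq:sep}
d(s_v,s_{v'})>4\quad\text{for distinct words }v,v'.
\end{equation}
We also have
\begin{equation}\label{eq:last}
\text{if }i<j,\ j\notin v\text{ and }d(s_vs_i^{-1}s_j,s_{v'})\leq4,\text{ then }v'\text{ ends with }j.
\end{equation}
Indeed, apply Claim 2 with $n=j$. It shows that $j$ occurs in $v'$, that only smaller indices follow it, and that the word they form is trivial in $\bar G$. That word is empty by Claim 1 with $n=1$.

Partition $\N$ into sets $I_n^+,I_n^-$, $n\geq1$, with $|I_n^\pm|=4^n$, and put $I_n:=I_n^+\cup I_n^-$. For $j\in I_n^\pm$, set $\sigma(j):=\pm1$ and $c(j):=2^{-n}$. For a word $v$, set $c(v):=\sum_{j\in v}c(j)$. Define functions on $G$ by
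\[
\beta_v(g):=\max\{0,1-c(v)-d(g,s_v)\},\qquad f:=\sum_{v\neq\emptyset}\sigma(v_1)\beta_v.
\]
By \eqref{eq:sep}, the supports of the $\beta_v$ are at mutual distance at least $2$. So $f$ is bounded by $1$ and is $1$-Lipschitz. Right multiplication by $s_j$ changes distances by a factor between $e^{-\ep_j}$ and $e^{\ep_j}$. Hence
\begin{equation}\label{eq:step}
|\beta_{vj}(gs_j)-\beta_v(g)|\leq\gamma_j:=c(j)+2\ep_j\qquad(g\in G,\ j\notin v).
\end{equation}

\claim{3} For every $g\in G$ and $n\geq1$, all but at most $2^n$ of the indices $j\in I_n$ satisfy
\[
|f(gs_j)-f(g)-\sigma(j)\beta_\emptyset(g)|\leq\gamma_j.
\]

Suppose first that $\beta_v(g)>0$ for some word $v$. Then $c(v)<1$, so $v$ contains fewer than $2^n$ indices from $I_n$. For $j\in I_n\setminus v$ we have $d(gs_j,s_{vj})<2$. By \eqref{eq:sep}, every $\beta_{v'}$ with $v'\neq vj$ vanishes at $gs_j$. If $v\neq\emptyset$, then $vj$ begins with $v_1$ and $\beta_\emptyset(g)=0$. If $v=\emptyset$, then $vj$ begins with $j$ and $f(g)=0$. In both cases \eqref{eq:step} gives the inequality.

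Now suppose that every $\beta_v$ vanishes at $g$, so that $f(g)=\beta_\emptyset(g)=0$. We may assume that $f(gs_i)\neq0$ for some $i\in I_n$. Take the least such $i$, and let $v$ be the word with $\beta_v(gs_i)>0$. At most $2^n$ indices of $I_n$ lie in $v\cup\{i\}$. Let $j\in I_n$ be any other index with $f(gs_j)\neq0$, say $\beta_{v'}(gs_j)>0$. Then $j>i$, and
\[
d(s_vs_i^{-1}s_j,s_{v'})\leq2\,d(s_v,gs_i)+d(gs_j,s_{v'})<3.
\]
By \eqref{eq:last}, $v'=uj$ for some word $u$. Since $\beta_u(g)=0$, \eqref{eq:step} gives $|f(gs_j)|\leq\gamma_j$. This proves Claim 3.

\medskip
Let $X$ be the space of bounded functions $F$ on $G$ with $\sup_g|F(gk)-F(g)|\to0$ as $k\to e$. With the supremum norm and the action $(sF)(g):=F(gs)$, it is a $G$-Banach space, and it contains $f$ and $\beta_\emptyset$. Let $\nu_n^\pm$ be the uniform measure on $\{s_j\colon j\in I_n^\pm\}$. By Claim 3,
\[
\|\nu_n^\pm f-(f\pm\beta_\emptyset)\|_\infty\leq\max_{j\in I_n}\gamma_j+3\cdot\frac{2^n}{4^n}\longrightarrow0.
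\]
So $f\pm\beta_\emptyset\in\cco(Gf)$, while $\beta_\emptyset(e)=1$.
\end{proof}

\subsection{Contracting elements}
The next lemma uses the mechanism behind Jaworski's strongly approximately transitive homogeneous spaces \cite{Ja95}.

\begin{lemma}\label{lem:contract}
Let $H$ be a closed subgroup of a Lie group $G$, with Lie algebra $\fh\neq\fg$. Suppose that for some $g\in H$, all eigenvalues of $\Ad(g)$ on $\fg/\fh$ have modulus less than one. Then $G$ does not have \textup{(E)}.
\end{lemma}
\begin{proof}
Let $X$ be the $G$-Banach space of those finite signed Radon measures on $G/H$ whose orbit map is continuous in total variation. Let $o:=H\in G/H$. For a probability density $\psi$ on $G$, the measure $\psi*\delta_y$ lies in $X$ and depends norm-continuously on $y\in G/H$, by continuity of translation in $L_1(G)$.

The element $g$ fixes $o$, and its derivative there is $\Ad(g)$ acting on $\fg/\fh$. So $g^ny\to o$ uniformly for $y$ in some neighbourhood $O$ of $o$. Choose a probability density $\phi$ such that $x:=\phi*\delta_o$ is supported in $O$. For every probability density $\psi$,
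\[
\psi*\delta_o=\lim_n\psi*(g^nx)\in\cco(Gx).
\]
Since $\dim G/H>0$, there is a Borel set $E\subseteq G/H$ with $0<x(E)<1$. The normalized restrictions of $x$ to $E$ and to its complement both have the form $\psi*\delta_o$. Hence $x$ is not extreme in $\cco(Gx)$.
\end{proof}

\begin{theorem}\label{thm:neca}
A Lie group with property \textup{(E)} satisfies \textup{(a)}.
\end{theorem}
\begin{proof}
Replacing $G$ by $G/C(G)$, we may assume that $C(G)$ is trivial. For $g\in G$, let $\fp(g)\subseteq\fg$ be the subalgebra whose complexification is the sum of the generalized eigenspaces of $\Ad(g)$ with eigenvalue of modulus at least one. It suffices to prove that $\fp(g)=\fg$ for all $g$, since this also applies to $g^{-1}$.

The normalizer of $\fp(g)$ in $G$ is closed and contains $g$, and its Lie algebra contains $\fp(g)$. By Lemma~\ref{lem:contract} that Lie algebra is $\fg$, so $\fp(g)$ is an ideal. If $g=\exp Z$, then $Z\in\fp(g)$. In that case $\Ad(g)$ is the identity on $\fg/\fp(g)$, which forces $\fp(g)=\fg$. Applying this to $\pm Z$, we see that every $\ad Z$ has purely imaginary spectrum.

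The Killing form is therefore negative semidefinite, and its kernel $\fn$ consists of all $Z$ with $\ad Z$ nilpotent. So $\fn$ is the nilradical of $\fg$, and $\Ad(G)$ preserves an inner product on $\fg/\fn$. The corresponding connected subgroup $N$ is closed. Its largest compact subgroup is a characteristic torus, which is trivial because $C(G)$ is. Thus $N$ is simply connected, and $\pi_1(G^0)$ embeds in $\pi_1(G^0/N)$. Conjugation by $g\in G$ acts on the universal cover of $G^0/N$ as a Riemannian isometry fixing the identity. It has finite orbits on the discrete subgroup $\pi_1(G^0/N)$, and hence on $\pi_1(G^0)$.

Suppose that $\fp:=\fp(g)\neq\fg$. Let $U$ be the simply connected Lie group with Lie algebra $\fg/\fp$, and let $\alpha$ be the automorphism of $U$ induced by $\Ad(g)$. Then $\alpha^n(u)\to e$ for all $u\in U$, so $e$ is the only periodic point of $\alpha$. The natural homomorphism from the universal cover of $G^0$ onto $U$ is therefore trivial on $\pi_1(G^0)$. It descends to a surjection $\theta:G^0\to U$ with $\theta(gsg^{-1})=\alpha(\theta(s))$.

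No power $g^m$ with $m\geq1$ lies in $G^0$. Otherwise $\theta(g^m)$ would be fixed by $\alpha$, hence trivial, and $\alpha^m$ would be the identity. So the subgroup $H:=\langle g\rangle\ker\theta$ satisfies $H\cap G^0=\ker\theta$. It is thus closed, with Lie algebra $\fp$. Lemma~\ref{lem:contract} gives a contradiction.
\end{proof}

\section{The classification and examples}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Conditions (a) and (b) are sufficient by Theorem~\ref{thm:suff}. They are necessary by Theorems~\ref{thm:neca} and~\ref{thm:necb} together with Lemma~\ref{lem:subq}.

Let $G$ be locally compact, and let $K$ be a compact normal subgroup such that $G/K$ is a Lie group. If $G$ has (E), then so does $G/K$. Conversely, suppose that $G/K$ has (E) and $G$ does not. Take $\pi$ and $G'$ from Lemma~\ref{lem:compact}. The group $G'/\ker\pi$ has the compact normal Lie subgroup $K/\ker\pi$, and the quotient $G'/K$ is open in $G/K$. So $G'/\ker\pi$ has no small subgroups and is a Lie group \cite{MZ55}. It satisfies (a) and (b) by Lemma~\ref{lem:stable}. It therefore has (E), a contradiction.
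\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Corollary~\ref{cor:renorm}, each of (1), (2) and (3) is equivalent to (E). In a discrete group every set is $\Ad$-bounded, so virtually $\Ad$-FC means virtually FC. Proposition~\ref{prop:flat} and Theorem~\ref{thm:necb} now show that (E) is equivalent to (4).
\end{proof}

\begin{corollary}\label{cor:classes}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $G/G^0$ is compact, then $G$ has \textup{(E)} if and only if it has polynomial growth.
\item If $G$ has a compact conjugation-invariant identity neighbourhood, then $G$ has \textup{(E)} if and only if the elements with relatively compact conjugacy class form a subgroup of finite index.
\end{enumerate}
\end{corollary}
\begin{proof}
The growth condition in (1) and the index condition in (2) are unaffected by dividing out a compact normal subgroup.

(1) By the Gleason--Yamabe theorem \cite{MZ55} and Theorem~\ref{thm:B}, we may assume that $G$ is a Lie group with finitely many components and that $C(G)$ is trivial. Then (b) is automatic. Every element has a power in $G^0$, so (a) says that all eigenvalues of $\Ad(g)$ have modulus one for $g\in G^0$. By the theorem of Guivarc'h and Jenkins \cite{Gu73,Je73}, this is equivalent to polynomial growth of $G^0$, and hence of $G$.

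(2) Modulo a compact normal subgroup, $G$ is a Lie group with arbitrarily small invariant identity neighbourhoods \cite{GM71}. We may assume that $G$ itself is of this form. Then $G$ is $\Ad$-bounded, and so are its open subquotients. Thus (a) holds, and $B(G)$ is the set of elements with relatively compact conjugacy class. If $B(G)$ has finite index, the same is true in every open subquotient. So (b) is equivalent to $[G:B(G)]<\infty$.
\end{proof}

\begin{example}
In $\bigoplus_\N S_3$ every conjugacy class is finite, so this group is strongly Choquet-Deny. In $\bigoplus_\N D_\infty$, the elements with finite conjugacy class form the subgroup $\bigoplus_\N\Z$, which has infinite index. In the Heisenberg group over a countably infinite field, they form the centre. So neither of the last two groups is strongly Choquet-Deny, even when the field is locally finite.
\end{example}

\begin{example}
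Every connected nilpotent Lie group has (E). By contrast, the simply connected ones of step at least three are not Choquet-Deny for arbitrary adapted measures \cite{BF}. There is no conflict, since (E) only involves functions that are uniformly continuous under right translations.

The group $\C\rtimes\Z$, where $\Z$ acts by an irrational rotation, fails (E) by Corollary~\ref{cor:classes}(2). It has polynomial growth, and both its identity component and its component group are abelian.
\end{example}

\begin{example}
Condition (b) has to be imposed on quotients. Let $G=\R^3\rtimes\Z^2$, where $(m,n)$ acts by $(a,b,c)\mapsto(a+mc,b+nc,c)$. Then $G$ satisfies (a). It is virtually $\Ad$-FC, because $\Ad$-bounded sets have finite image in $\Z^2$. Let $Q$ be its quotient by the central line $\{(a,b,0)\colon a+\sqrt2\,b=0\}$. Then $B(Q)=Q^0$, while the infinite set $\{(m,n)\colon|m+\sqrt2\,n|\leq1\}$ is $\Ad$-bounded in $Q$. So $G$ fails (E).
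\end{example}

\begin{remark}\label{rem:open}
Locally compact groups that are not Lie modulo a compact normal subgroup remain unclassified. For them it is not enough to test the open subquotients that are Lie groups. For instance, let $\Z$ act on $\Q_p$ by powers of $p$. All such subquotients of $\Q_p\rtimes\Z$ are abelian. But for the natural isometric action on $L_1(\Q_p)$, the vector $\mathbf 1_{\Z_p}$ is the average of the $p$ vectors $p\mathbf 1_{a+p\Z_p}$, $0\leq a<p$, which lie in its orbit. So this group fails (E).
\end{remark}

\end{document}
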